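# On the Optimal Load of D2D Coded Caching with Uncoded Cache Placement and Unrestricted Delivery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study device-to-device (D2D) coded caching with $N$ files, $K$ users and uncoded placement. Yapar, Wan, Schaefer and Caire stated an exact memory-load trade-off for this network under the further assumption of one-shot delivery. We drop that assumption. For two files, we determine the optimal average and worst-case loads for every number of users and every cache size. For any fixed number of files and small caches, we determine how far the optimal average load lies above the shared-link load, up to $o(1/K)$. Both converses hold for arbitrary, possibly nonlinear, delivery. We also show by an explicit example that the earlier formula is not the optimum even among one-shot schemes.

## I. Introduction

A caching system works in two phases. The users' memories are filled before the demands are known, and messages are sent once they are revealed. Maddah-Ali and Niesen (MAN) [2] showed that coded multicasting from a server greatly reduces the load of the second phase. Under uncoded placement this shared-link problem is solved: see Wan, Tuninetti and Piantanida [5] for distinct demands, and Yu, Maddah-Ali and Avestimehr [4] for all demands.

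In the D2D model of Ji, Caire and Molisch [3], the server is silent during delivery and the users serve each other. Distinct demands are well understood. Ibrahim, Zewail and Yener [8] treat the worst case for $K\le N$, and the converse of Li et al. [6] (see also [7]) applies to any delivery scheme. Wang, Liu and Kang [9] settled the worst case for three users and two files, allowing coded placement.

For repeated demands, the closest work is that of Yapar, Wan, Schaefer and Caire [1], who let each user run the scheme of [4] on its share of the library. Their main theorem asserts that this is optimal under *one-shot* delivery, where each requested bit is decoded from the cache and the message of a single other user. Without that assumption, they prove optimality within a factor of 2 under uncoded placement.

### A. Our Contributions

1. For $N=2$, we give the exact average and worst-case loads for all $K$ and all cache sizes, with no restriction on delivery (Theorem 1). The scheme reduces delivery to cooperative data exchange [10]–[12].
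2. For every fixed $N$ and cache size $M=o(1)$, we find the exact coefficient of $1/K$ in the gap between the optimal D2D and shared-link average loads (Theorem 2).
3. We give a one-shot scheme that beats the formula of [1], and we locate the step of that converse which fails (Proposition 1).

We do not obtain the exact trade-off for $N\ge3$ and finite $K$.

Section II gives the model and background, and Section III states the results. Sections IV and V present the schemes, and Section VI gives numerical values. The converses and the counterexample are in the appendices.

## II. Problem Setting and Related Background

### A. Notation

We write $[n]=\{1,\dots,n\}$, $[a:b]=\{a,\dots,b\}$ and $x^+=\max\{x,0\}$. Lengths and entropies are normalized by the file size.

### B. D2D Caching Problem Setting

The library consists of independent uniform files $W_1,\dots,W_N$ of $F$ bits each. Each of $K\ge2$ users stores a set $Z_k$ of $MF$ library bits, and $t=KM/N\in[1,K]$. The sub-file $W_{n,V}$ consists of the bits of $W_n$ stored by exactly the users in $V\neq\emptyset$.

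Given the demand $\mathbf d\in[N]^K$, each user $i$ broadcasts a function $X_i$ of $Z_i$. Each user $k$ must recover $W_{d_k}$ from $Z_k$ and $X=(X_1,\dots,X_K)$. The load is the total length of $X$. We let $R^*_{\rm ave}$ and $R^*_{\rm worst}$ be the infima, over all $F$ and all such schemes, of the average load for uniform $\mathbf d$ and of the worst-case load.

Concatenating the copies of a scheme under all relabelings of users and files increases neither load [13]. We may therefore assume that $|W_{n,V}|$ depends only on $|V|$, and that entropies are invariant under user permutations that preserve $\mathbf d$. Such a placement is described by a random nonempty set $T\subseteq[K]$ with
$$\Pr(T=V)=|W_{n,V}|,\qquad \mathbb E|T|=t.$$
We write $T^*$ for the placement with $|T^*|\in\{\lfloor t\rfloor,\lceil t\rceil\}$. This is the MAN placement, with memory sharing when $t$ is not an integer.

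### C. Main Background Results

*1) The shared link.* Let $N_{\rm e}(\mathbf d)$ be the number of distinct requested files. The scheme of [4] has load
$$R^{\rm sl}(\mathbf d)=\sum_{j=1}^{N_{\rm e}(\mathbf d)}\Pr(T^*\cap[j]=\emptyset),\tag{1}$$
and we denote its average by $R^{\rm sl}_{\rm ave}$.

*2) The D2D scheme of [1].* Let $\mathbf d_{\setminus i}$ be the demand of the users other than $i$. The load of this scheme can be written as
$$R^{\rm Y}(\mathbf d)=\sum_{i=1}^K\ \sum_{j=1}^{N_{\rm e}(\mathbf d_{\setminus i})}\frac{\Pr(T^*\cap[j]=\emptyset)}{K-j}.\tag{2}$$
Theorem 2 and Corollary 2 of [1] assert that the average and the maximum of (2) are optimal under one-shot delivery.

*3) Cooperative data exchange.* We use the following theorem of Courtade and Wesel [11, Theorems 1 and 2].

**Lemma 1.** *Suppose each of a set of packets over a large finite field is held by some of the users. User $i$ may broadcast $r_i$ linear combinations of the packets it holds. All users can recover all packets if, for every nonempty $L\subseteq[K]$, the sum $\sum_{i\notin L}r_i$ is at least the number of packets held by no user in $L$.*

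## III. Main Results

Let $N=2$, with files $A$ and $B$. Suppose that a set $P$ of $p\ge1$ users requests $A$ and the set $Q$ of the other $q\ge1$ users requests $B$. Fix $k\in P$ and $l\in Q$, and call a set *mixed* if it meets both $P$ and $Q$. With the convention $0/0=0$, define
$$\Lambda=\Pr(k\notin T),\qquad \Lambda_2=\Pr(k,l\notin T),$$
$$\alpha_P=\Pr(T\subseteq P\setminus\{k\}),\qquad \xi_P=\frac{p\,\alpha_P}{p-1},\qquad \eta_P=\Pr(T\subseteq P),$$
$$\nu_{P,m}=\Pr(l\notin T,\ T\text{ mixed},\ |T\cap P|\le m),$$
$$\lambda_{P,e}=1-\frac{e}{q-1},\qquad u_{P,e}=\frac1{q-1}\sum_{m=p-e}^{p-1}(\eta_P+\nu_{P,m}).$$
Quantities with subscript $Q$ are obtained by exchanging $(P,p,k)$ and $(Q,q,l)$. Put $\sigma=\Lambda+\Lambda_2-\alpha_P-\alpha_Q$.

For $T=T^*$, let
$$\varepsilon^*=\max_{0\le e,f<\min\{p,q\}}\ \frac{\lambda_{P,e}\lambda_{Q,f}\,\sigma+\lambda_{Q,f}\,u_{P,e}+\lambda_{P,e}\,u_{Q,f}}{p\lambda_{Q,f}+q\lambda_{P,e}-\lambda_{P,e}\lambda_{Q,f}},\tag{3}$$
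and
$$\rho(p,q)=\xi_P+\xi_Q+\sigma+\varepsilon^*.\tag{4}$$
Finally, let $\rho(K,0)=\rho(0,K)=(K-t)/(K-1)$.

**Theorem 1 (Two files).** *For $N=2$, every $K\ge2$ and every $t\in[1,K]$,*
$$R^*_{\rm ave}=2^{-K}\sum_{p=0}^K\binom Kp\rho(p,K-p),\qquad R^*_{\rm worst}=\max_{0\le p\le K}\rho(p,K-p).$$
*The placement $T^*$ attains both.*

The scheme is given in Section IV and the converse in Appendix A.

**Theorem 2 (Any number of files, many users).** *Fix $N\ge2$, and let $K\to\infty$ with $1\le t=o(K)$. Then*
$$R^*_{\rm ave}=R^{\rm sl}_{\rm ave}+\frac{N^2+\mathbb E\big[N^{2-|T^*|}\big]+o(1)}{2K}.\tag{5}$$

The scheme is given in Section V and the converse in Appendix C. For integer $t$, the numerator is $N^2+N^{2-t}+o(1)$. The average of (2) has $N^2+N+o(1)$ in its place. In this regime, the scheme of [1] therefore has the optimal coefficient only when $t\to1$.

**Proposition 1 (One-shot delivery).** *For $N=2$, $K=5$ and $t=2$, there is a one-shot scheme with average load $37/32$ and worst-case load $6/5$. The values asserted to be optimal in [1, Theorem 2 and Corollary 2] are $38/32$ and $5/4$.*

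The proof is in Appendix D.

**Remark 1.** The achievability of (2) and the order-optimality theorem of [1] do not use the one-shot converse, so they are unaffected. We use only the achievability of (2).

## IV. An Optimal Delivery Scheme for Two Files

We use the placement $T^*$ and take $F$ large enough for all the splittings below.

If $\min\{p,q\}=0$, then (2) equals $\rho$. If $p=1$, then $\alpha_P=0$, $\alpha_Q=\Lambda_2$ and $\rho=\xi_Q+K\Lambda/(K-1)$, which again equals (2). We may therefore assume $2\le p\le q$.

The scheme compresses each file into blocks and then delivers all blocks to all users. It has two parameters, $y_P\ge\eta_P$ and $y_Q\ge\eta_Q$.

### A. Forming the Blocks

We describe file $B$. File $A$ is treated symmetrically, using $y_Q$.

For fixed $V_0\subseteq P$ and $b$, the sub-files $B_{V_0\cup V'}$ with $V'\subseteq Q$ and $|V'|=b$ form a *family*. Its *weight* is the length of the part that user $l$ lacks. By the single-file case of [4], there is a linear function of the family, of length equal to its weight, from which every user in $Q$ can complete the family. We call this function the *block* of the family.

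Split each sub-file into an outer and an inner part, in a proportion that depends only on $|V_0|$ and $b$.

- The outer parts of a family give one block, which is held by the users in $V_0$.
- Each inner part is cut into $b$ equal pieces, one for each $j\in V'$. The pieces of user $j$ form a family for the receivers $Q\setminus\{j\}$, whose block is held by $V_0\cup\{j\}$. Since $\binom{q-2}{b-1}/b=\binom{q-1}{b}/(q-1)$, each of these $q$ blocks has length $1/(q-1)$ times the inner weight.

A user in $Q$ who knows all these blocks recovers $B$.

Families with $b=0$ are entirely outer, and their total weight is $\eta_P$. Families with $V_0=\emptyset$ are entirely inner, and their total weight is $\alpha_Q$. The remaining families are made outer in order of increasing $|V_0|$, fractionally if necessary, until the outer weight reaches $y_P$ or none is left. The inner weight with $|V_0|\le m$ is then
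$$\alpha_Q+(\eta_P+\nu_{P,m}-y_P)^+.\tag{6}$$

### B. Exchanging the Blocks

Define
$$\Phi_P(y)=y+\frac1{q-1}\sum_{m=1}^{p-1}(\eta_P+\nu_{P,m}-y)^+,$$
and define $\Phi_Q$ symmetrically.

**Lemma 2.** *Let $\varepsilon=y_P+y_Q-\sigma$. If $\Phi_P(y_P)\le p\varepsilon$ and $\Phi_Q(y_Q)\le q\varepsilon$, then the load $\xi_P+\xi_Q+\sigma+\varepsilon$ is achievable.*

*Proof.* Give each user in $P$ the rate $(\xi_P+y_P)/p$ and each user in $Q$ the rate $(\xi_Q+y_Q)/q$. We check the condition of Lemma 1 for a set $L$ with $i$ users from $P$ and $j$ users from $Q$.

The length of the blocks held by nobody in $L$ is a nonnegative combination of terms $\binom{p-i}{a}\binom{q-j}{b}$. It is therefore convex in $i$ for fixed $j$, and in $j$ for fixed $i$. The total rate outside $L$ is affine in $(i,j)$, and the condition is trivial at $(p,q)$. Hence it suffices to check $(1,0)$, $(0,q)$ and the symmetric points $(0,1)$, $(p,0)$.

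For $L=Q$, the missing blocks are the outer blocks of $B$, of length at most $y_P$, and the blocks formed from the sub-files $A_V$ with $V\subseteq P$, of length $\xi_P$. The users in $P$ send $\xi_P+y_P$, which is enough.

For $L=\{k\}$, the missing blocks of $A$ have length $\Lambda$. The missing blocks of $B$ have length $\Lambda_2$ plus $1/(q-1)$ times the inner weight with $k\notin V_0$. A fraction $(p-a)/p$ of the sets $V_0$ of size $a$ avoid $k$, so this inner weight is the average of (6) over $m\in[0:p-1]$. The total missing length is thus
$$\Lambda+\Lambda_2+\frac{\xi_Q}{q}+\frac{\Phi_P(y_P)-y_P}{p}.$$
Since $\xi_P-\alpha_P=\xi_P/p$, and likewise for $Q$, the other users send $\Lambda+\Lambda_2+\xi_Q/q+\varepsilon-y_P/p$. This is enough when $\Phi_P(y_P)\le p\varepsilon$. ∎

### C. Choosing the Parameters

We show that Lemma 2 applies with $\varepsilon=\varepsilon^*$. The sets
$$I_P=\{y\ge\eta_P:\Phi_P(y)\le p\varepsilon^*\},\qquad I_Q=\{y\ge\eta_Q:\Phi_Q(y)\le q\varepsilon^*\}$$
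are intervals, and we need $\sigma+\varepsilon^*\in I_P+I_Q$.

Put $y^\circ=\eta_Q+\nu_{Q,q-p+1}$. Since $\nu_{P,m}$ and $\nu_{Q,m}$ are nondecreasing in $m$,
$$\Phi_P(y)=\max_{0\le e<p}(\lambda_{P,e}y+u_{P,e})\ \text{ for all }y,\qquad \Phi_Q(y)=\max_{0\le f<p}(\lambda_{Q,f}y+u_{Q,f})\ \text{ for }y\ge y^\circ.\tag{7}$$
Also put $\omega=\Pr(k,l\notin T,\ T\text{ mixed})$, so that $\sigma=\Lambda+\omega$.

*Step 1: $y^\circ\in I_Q$.* We have $\Phi_Q(y^\circ)=u_{Q,p-1}$. This is at most $q\varepsilon^*$, by the choice $(e,f)=(0,p-1)$ in (3).

*Step 2: $\eta_P\in I_P$.* If $p=q$, then $\Phi_P(\eta_P)=u_{P,p-1}\le p\varepsilon^*$ as in Step 1.

Let $p<q$. Then $\Phi_P(\eta_P)=\eta_P+p\omega/(q-1)$. The inequality $\binom{q-1}{j}/(q-1)\ge\binom pj/p$ gives $\alpha_Q\ge(q-1)\eta_P/p$. Hence
$$\Lambda\ge\omega+\eta_P+\alpha_Q\ge\omega+(K-1)\eta_P/p.$$
Since $(K-1)/(q-1)\le2$, it follows that $\Phi_P(\eta_P)\le p(\Lambda+\omega)/(K-1)$. This is at most $p\varepsilon^*$, by the choice $(e,f)=(0,0)$.

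*Step 3: $\eta_P+y^\circ\le\sigma+\varepsilon^*$.* We have $y^\circ\le\Lambda-\alpha_P$, so it suffices to show that
$$\eta_P-\alpha_P=\Pr(k\in T\subseteq P)\le\omega+\varepsilon^*.$$
By Step 2, $\Pr(T=\{k\})\le\eta_P/p\le\varepsilon^*$. In each larger set $V$ with $k\in V\subseteq P$, replace $k$ by a fixed user of $Q\setminus\{l\}$. This maps these sets injectively to mixed sets of the same size that avoid $k$ and $l$. Their total probability is therefore at most $\omega$.

*Step 4: $\max I_P+\max I_Q\ge\sigma+\varepsilon^*$.* By (7) and Steps 1 and 2, there are $e,f<p$ with $\lambda_{P,e},\lambda_{Q,f}>0$ such that
$$\max I_P=\frac{p\varepsilon^*-u_{P,e}}{\lambda_{P,e}},\qquad \max I_Q=\frac{q\varepsilon^*-u_{Q,f}}{\lambda_{Q,f}}.$$
The claim is a rearrangement of the $(e,f)$ term of (3).

The four steps give $\sigma+\varepsilon^*\in I_P+I_Q$, so $\rho(p,q)$ is achievable.

**Example.** Let $K=5$, $t=2$ and $(p,q)=(2,3)$, and measure lengths in sub-files of size $1/10$. Then $\xi_P=0$, $\xi_Q=3/2$ and $\sigma=8$. Also $(\lambda_{P,1},u_{P,1})=(1/2,5/2)$ and $(\lambda_{Q,1},u_{Q,1})=(0,6)$. The maximum in (3) is $13/6$, attained at $(e,f)=(1,0)$. The scheme uses $y_P=11/3$ and $y_Q=13/2$, and sends $35/3$ sub-files. The scheme of [1] sends $25/2$.

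## V. A Delivery Scheme for Many Users

Let $G_a$ be the set of users requesting file $a$. Call $\mathbf d$ *balanced* if $\big||G_a|-K/N\big|\le K^{2/3}$ for all $a$. The other demands have probability $o(1/K)$ and can be served with load $N$, so they do not affect (5). For a balanced demand, (1) equals $S(T^*)$, where
$$S(T)=\sum_{j=1}^N\Pr(T\cap[j]=\emptyset).$$

By memory sharing we may assume that $t$ is an integer. For $t=1$, (2) gives (5). Passing to subsequences, it remains to treat $t\to\infty$ and constant $t\ge2$.

### A. A Change of Basis

We first rewrite the leader-based scheme of [4]. Label the users so that $a\in G_a$ for each $a\in[N]$, and call these $N$ users *leaders*.

Regard sub-files as vectors over a large field $\mathbb F$ of characteristic 2. In the algebra $\mathbb F[x_1,\dots,x_K]/(x_1^2,\dots,x_K^2)$, write $x_V=\prod_{i\in V}x_i$. View $W_f$ as the linear map $x_V\mapsto W_{f,V}$ on forms of degree $t$. User $i$ can evaluate $W_f$ on any multiple of $x_i$.

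Put $z_a=x_a$ for leaders and $z_j=x_j+x_{d_j}$ for non-leaders. Then $z_j^2=0$, and the products $z_V$ form another basis. The derivation $\partial_f=\sum_{i\in G_f}\partial/\partial x_i$ equals $\partial/\partial z_f$.

Below, $D$ and $E$ are sets of leaders, $J$ and $J'$ are sets of non-leaders, and $W_f(D,J)=W_f(z_Dz_J)$. We use two facts.

**(a)** The MAN messages of [2] are the values of $Y=\sum_fW_f\circ\partial_f$ on the monomials $x_V$ with $|V|=t+1$. They are determined by
$$Y(E,J):=Y(z_Ez_J)=\sum_{f\in E}W_f(E\setminus\{f\},J),\qquad E\ne\emptyset.$$
These vectors have total length $S(T^*)$, and they allow every user to decode.

**(b)** The vectors $W_f(D,J)$ with $f\notin D$ have total length $1-t/K$ and determine $W_f\circ\partial_f$. They allow every $i\in G_f$ to decode, because $W_f(\partial_f(x_ix_V))=W_{f,V}+W_f(x_i\partial_fx_V)$ for $i\notin V$.

We call the vectors $Y(\{b\},J)=W_b(\emptyset,J)$ *singles*. Their total length is $N-o(1)$, so the vectors $Y(E,J)$ with $|E|\ge2$ have total length $o(1)$.

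### B. Stars

A *portion* of size $\theta$ of a vector is a set of symbols of its MDS encoding, of total length $\theta$ times the length of the vector. Different portions use disjoint code coordinates unless stated otherwise. Thus portions of total size 1 determine the vector.

Let $|E|+|J'|=t$. In the *star* $(E,J',a)$, every user $i\in G_a\setminus J'$ sends the same portion of
$$v_i=\sum_{f\in E}W_f(x_i\,z_{E\setminus\{f\}}\,z_{J'}).$$
For each non-leader $j\in G_a\setminus J'$ we have $v_j+v_a=Y(E,J'\cup\{j\})$, so everyone obtains a portion of this vector. The only overhead is the leader's transmission. It is $(1+o(1))N/K$ times the length delivered by the star.

In particular, each $j\in J$ can supply a portion of $Y(E,J)$ at this relative overhead, provided the size of the portion depends only on $E$, $d_j$ and the numbers $|J\cap G_a|$, $a\in[N]$.

The gain comes from one observation. In the star $(\{b\},J',a)$ with $a\ne b$, the leader sends a portion of $W_b(\{a\},J')$, which is itself useful.

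### C. The Case $t\to\infty$

Let $\theta=(1+\delta)N/((N-1)t)$, where $\delta\to0$ slowly. Run all stars $(\{b\},J',a)$ with $a\ne b$, using portions of size $\theta$. Use the same code coordinates in $(\{b\},J',a)$ and $(\{a\},J',b)$. Non-leaders truncate their transmissions so that no single receives portions of total size more than 1.

The single $W_b(\emptyset,J)$ is completed whenever $\theta|J\setminus G_b|\ge1$. By concentration of the hypergeometric distribution, this holds for all but a fraction $o(1)$ of the sets $J$. The leaders send a total length of
$$N(N-1)\,\theta\,\binom{K-N}{t-1}\Big/\binom Kt=\frac{N^2+o(1)}{K}.$$
The transmissions of leaders $a$ and $b$ for a given $J'$ add up to a portion of $Y(\{a,b\},J')$, which need not be sent again. This recovers half of the leaders' cost.

The still missing parts of the vectors $Y(E,J)$ have total length $o(1)$. Deliver them by further stars, dividing each missing part equally among the users in $J$, which is nonempty because $t\ge N$. The overhead is $o(1/K)$. By (a), all users decode, and the load is $S(T^*)+(N^2+o(1))/(2K)$.

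### D. The Case of Constant $t\ge2$

Set aside a fraction $\gamma=C/K$ of every sub-file as a *reserve*, where $C$ is a large constant. On the remaining library, we deliver the vectors in (b) to $G_f$ in three steps.

*Step 1.* Deliver all singles $W_b(\emptyset,J)$ by stars. If $J\not\subseteq G_b$, the users in $J\setminus G_b$ supply equal portions. Otherwise the users in $J$ do.

The stars with $a=b$ deliver length $N^{-t}+o(1)$ for each file, so their total overhead is $(N^{2-t}+o(1))/K$. For each $a\neq b$, leader $a$ sends portions of the vectors $W_b(\{a\},J')$ of total length $(\kappa+o(1))/K$, where
$$\kappa=\frac{N(1-N^{-t})}{N-1}.$$
These portions are among the vectors in (b), so they are not overhead.

*Step 2.* Each vector in (b) with $|D|\ge2$ is sent by a leader in $D$.

*Step 3.* For $a\neq b$, let $s_{b,a}$ consist of the portions of the vectors $W_b(\{a\},J')$ that are still missing. Its length is $(t-\kappa+o(1))/K$. For a non-leader $j\in G_a$,
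$$W_b(\{a\},J')=W_b(x_jz_{J'})+W_b(z_jz_{J'}),$$
and the last term is a single or zero. So every user in $G_a$ now knows $s_{b,a}$. It can also compute $s_{b,a}$ from its cache alone, up to terms that everybody knows, and such terms can be ignored.

For each pair $a<b$, pad $s_{b,a}$ and $s_{a,b}$ to the same length. Take a string $w$ of this length from the reserve of file $a$, using only sub-files stored in both $G_a$ and $G_b$. As $t\ge2$, these sub-files form a fraction of the file bounded away from zero. Hence, for large $C$, different pairs can use disjoint strings.

Symbol by symbol, a holder of $w$ in $G_a$ sends $w+s_{b,a}$, and a holder in $G_b$ sends $w+s_{a,b}$. Both groups recover $w$ and then the string they need. The unused reserve is sent uncoded.

Each pair thus delivers its string $w$ at no extra cost. Since $N\gamma+(1-\gamma)N(1-t/K)=N(1-t/K)+O(K^{-2})$, the load is
$$N\Big(1-\frac tK\Big)+\frac{N^{2-t}}K-\binom N2\frac{t-\kappa}K+o\Big(\frac1K\Big).$$
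As $S(T^*)=N-tN(N+1)/(2K)+O(K^{-2})$, this equals $S(T^*)+(N^2+N^{2-t}+o(1))/(2K)$. This proves the achievability part of Theorem 2.

## VI. Numerical Evaluations

The table compares (2) with Theorem 1 for $N=2$.

| $(K,t)$ | Average of (2) | $R^*_{\rm ave}$ | Maximum of (2) | $R^*_{\rm worst}$ |
|---|---|---|---|---|
| $(5,2)$ | 1.1875 | 1.1354 | $5/4$ | $7/6$ |
| $(5,3)$ | 0.6458 | 0.6250 | $2/3$ | $19/30$ |
| $(6,2)$ | 1.3625 | 1.3026 | $7/5$ | $4/3$ |
| $(6,3)$ | 0.8813 | 0.8436 | $9/10$ | $47/55$ |

## VII. Conclusions

Under uncoded placement and unrestricted delivery, we determined the D2D memory-load trade-off for two files. For any fixed library and small caches, we determined the leading term of the cost of having no server. In both cases the gain comes from reducing how much a user transmits about the file it requests itself.

The exact trade-off for $N\ge3$ remains open, as does the coefficient of $1/K$ for $N\ge3$ and fixed $M$. By Proposition 1, the exact one-shot trade-off is also open.

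## Appendix A: Converse Bound for Two Files

We combine the genie-aided argument of [4] with the idea, used in [6], that a user learns nothing from its own message. We also need the following form of Edmonds' greedy construction [14].

**Lemma 3.** *Let $U_1,\dots,U_n$ be independent, let $X'$ be a function of them, and put $w_r=I(X';U_r\mid U_{r+1},\dots,U_n)$. For every $\mathcal S\subseteq[n]$,*
$$H(X'\mid (U_r)_{r\notin\mathcal S})\ge\sum_{r\in\mathcal S}w_r,$$
*with equality when $\mathcal S$ is an initial segment.*

*Proof.* Expand the left side by the chain rule, in decreasing order of $r\in\mathcal S$. The term of $U_r$ is conditioned on at least $U_{r+1},\dots,U_n$. By independence, conditioning on further variables $U_{r'}$ cannot decrease it. For an initial segment there are no further variables. ∎

Fix a symmetric scheme with placement $T$. If all users request the same file, then $\sum_{i\ne k}H(X_i)\ge1-t/K$ for each $k$. Summing over $k$ gives the bound $\rho(K,0)$.

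Now let $p,q\ge1$. Put $R_P=\sum_{i\in P}H(X_i)$, define $R_Q$ likewise, and let $R=R_P+R_Q$. The load is at least $R$.

### A. Sub-files Stored Within One Group

Given $(B,Z_Q)$, the messages $X_Q$ are known, and user $k$ still lacks length $\alpha_P$ of $A$. Hence
$$p\,H(X_k\mid B,Z_Q)\ge H(X\mid B,Z_Q)\ge H(X_k\mid B,Z_Q)+\alpha_P.$$
It follows that
$$H(X_k\mid B,Z_Q)\ge\xi_P/p,\qquad H(X\mid B,Z_Q)\ge\xi_P.\tag{8}$$
The same holds with the groups exchanged.

### B. The Cost of Transmitting One's Own File

Define
$$h_m=H\big(X_l\mid A,\{B_V:|V\cap P|>m\}\big).$$
By (8), $h_m\ge h_0\ge\xi_Q/q$. Since user $k$ decodes $A$ and user $l$ decodes $B$,
$$R-\frac{R_P}p\ge H(X\mid Z_k)=\Lambda+H(X\mid A,Z_k)\ge\Lambda+H(X_l\mid A,Z_k)+\Lambda_2.$$

Apply Lemma 3 to $X_l$, listing first the sub-files of $B$ in order of increasing $|V\cap P|$, and then those of $A$. This gives $H(X_l\mid A,Z_k)\ge\sum_{V\not\ni k}w_V$, where $\sum_{|V\cap P|\le m}w_V=h_m$. Averaging over $k\in P$ yields
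$$pR-R_P\ge p(\Lambda+\Lambda_2)+\sum_{m=0}^{p-1}h_m.\tag{9}$$

Next we show that a small $h_m$ forces a large $R_P$. Let $q\ge2$ and $\mathcal G=\{B_V:V\text{ mixed},\ |V\cap P|>m\}$. Then
$$\begin{aligned}
R_P&\ge H(X\mid X_Q,Z_l,\mathcal G)=H(B\mid X_Q,Z_l,\mathcal G)+H(X\mid B,X_Q,Z_l)\\
&\ge H(B\mid A,Z_l,\mathcal G)-\sum_{j\in Q\setminus\{l\}}H(X_j\mid A,\mathcal G)+H(X\mid B,Z_Q).
\end{aligned}$$
The first term equals $\alpha_Q+\eta_P+\nu_{P,m}$. Each summand equals $h_m$, because the sub-files $B_V$ with $V\subseteq P$ are independent of $(X_j,A,\mathcal G)$. The last term is at least $\xi_P$ by (8). Therefore
$$h_m\ge\frac{\xi_Q}q+\frac{\eta_P+\nu_{P,m}+\xi_P-R_P}{q-1}.\tag{10}$$

Let $0\le e<\min\{p,q\}$. In (9), use (10) for $m\ge p-e$ and $h_m\ge\xi_Q/q$ for the other $m$. We obtain
$$pR-\lambda_{P,e}R_P\ \ge\ p(\Lambda+\Lambda_2)+\frac{p\,\xi_Q}q+u_{P,e}+(1-\lambda_{P,e})\xi_P.\tag{11}$$

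### C. Optimizing the Placement

**Lemma 4.** *For $0\le e<\min\{p,q\}$, the right side of (11) equals $\mathbb E\,c(|T|)$ for a convex sequence $c(1),\dots,c(K)$.*

This is proved in Appendix B. By Jensen's inequality, (11) remains true when its right side is evaluated at $T^*$, as we do from now on.

Put $y_P=R_P-\xi_P$, $y_Q=R_Q-\xi_Q$ and $\varepsilon=y_P+y_Q-\sigma$. Then (11) and its counterpart for $Q$ read
$$p\varepsilon\ge\lambda_{P,e}\,y_P+u_{P,e},\qquad q\varepsilon\ge\lambda_{Q,f}\,y_Q+u_{Q,f}.$$
Multiply the first by $\lambda_{Q,f}\ge0$ and the second by $\lambda_{P,e}\ge0$, and add. This gives $\varepsilon\ge\varepsilon^*$, that is, $R\ge\rho(p,q)$. Averaging or maximizing over the demands completes the proof of Theorem 1. ∎

## Appendix B: Proof of Lemma 4

For a set function $g$, let $\bar g(j)$ be its average over the sets of size $j$. The second difference of $\bar g$ at $j\in[2:K-1]$ is the expectation of
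$$\Delta g=g(V\cup\{v,v'\})-g(V\cup\{v\})-g(V\cup\{v'\})+g(V).$$
Here $(v,v')$ is a uniform pair of distinct users, and $V$ is a uniform set of $j-1$ other users.

If $g$ is the indicator of $V\subseteq U$ for a fixed $U$, then $\Delta g\ge0$. So $\Lambda,\Lambda_2,\alpha_P,\alpha_Q,\xi_P,\xi_Q$ are all convex in $j$, which settles the case $e=0$. The second difference of $\Lambda_2$ is $2/(K(K-1))$.

Let $e\ge1$. Multiplied by $q-1$, the right side of (11) is
$$p(q-1)(\Lambda+\Lambda_2)+(p-e)\alpha_Q+e\,\xi_P+\mathbb E\,g(T),$$
where, with $n=|P\setminus V|$,
$$g(V)=\mathbb 1\{l\notin V\}\min\{e,n\}+\mathbb 1\{V\subseteq P\}(e-n)^+.$$
It therefore suffices to show that $\mathbb E\,\Delta g\ge-2p(q-1)/(K(K-1))$.

The first term of $g$ contributes negatively to $\Delta g$ only on the event
$$\mathcal E_1=\{v,v'\in P,\ l\notin V,\ n=e+1\},$$
where it contributes $-1$. The second term contributes negatively only if $V\subseteq P$, $n\le e$ and exactly one of $v,v'$ is in $P$. It then contributes $-1$. If the other of $v,v'$ is $l$, the first term contributes $+1$ and cancels it. Thus $\Delta g\ge-\mathbb 1_{\mathcal E_1}-\mathbb 1_{\mathcal E_2}$, where
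$$\mathcal E_2=\{\text{one of }v,v'\text{ is in }P,\text{ the other is in }Q\setminus\{l\},\ V\subseteq P,\ n\le e\}.$$

Given $v,v'\in P$, let $\pi_0$ be the probability of $\mathcal E_1$, and let $\pi_1$ be that of $\{l\in V,\ n=e+2\}$. Counting the ways to replace a member of $V\cap P$ by $l$ gives $(p-e-1)\pi_0=e\pi_1\le e(1-\pi_0)$. So $\pi_0\le e/(p-1)$, and
$$\Pr(\mathcal E_1)\le\frac{pe}{K(K-1)}\le\frac{p(q-1)}{K(K-1)}.$$

For $\mathcal E_2$, the pair $(v,v')$ has the required form with probability $2p(q-1)/(K(K-1))$. The event also requires $n=p-j+1\le e$. Draw the members of $V$ one at a time. If all but the last are in $P$, then the last is in $P$ with probability $n/(n+q-1)\le1/2$. Hence $\Pr(\mathcal E_2)\le p(q-1)/(K(K-1))$. Adding the two bounds proves the lemma. ∎

## Appendix C: Converse Bound for Many Users

Fix a symmetric placement $T$ and a balanced demand, and let $R$ be the load. Order the files uniformly at random, and independently choose a uniform leader from each group. Let $k_m$ be the leader of the $m$-th file. Let $C_m$ consist of the first $m$ files and the caches of their leaders. Then
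$$H(X\mid C_{m-1})\ge H(X_{k_m}\mid C_{m-1})+\Pr(T\cap[m]=\emptyset)+H(X\mid C_m).$$
Each term of $S(T)$ is convex in $|T|$ by Appendix B, so $S(T)\ge S(T^*)$. Summing over $m$ and averaging over the random choices gives
$$R\ge S(T^*)+\mathbb E\sum_{m=1}^NH(X_{k_m}\mid C_{m-1}).\tag{12}$$

Let $\tau=\sqrt{tK}$, so that $\tau=o(K)$ and $\Pr(|T|>\tau)=o(1)$. Let $\mathcal S$ be the set of sub-files $W_{f,V}$ with $|V|\le\tau$. Let $\mathcal S_a\subseteq\mathcal S$ consist of those with $f=a$ and $V\subseteq G_a$. For $i\in G_a$, apply Lemma 3 to $X_i$, listing $\mathcal S_a$ first and the rest of $\mathcal S$ next. Write $w_i(\cdot)$ for the resulting total weight of a set of sub-files.

Suppose that $i$ is the leader of $G_a$, and consider the conditioning in its term of (12). A sub-file $W_{f,V}\in\mathcal S$ is absent from this conditioning if $f$ does not precede $a$ and no other leader lies in $V$. This has probability $1-o(1)$ if $f=a$, and $1/2-o(1)$ otherwise, uniformly over $\mathcal S$. Each user is a leader with probability $(1+o(1))N/K$. So Lemma 3 gives
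$$R-S(T^*)\ge\frac{(1-o(1))N}{2K}\sum_{a=1}^N\sum_{i\in G_a}\big(w_i(\mathcal S)+w_i(\mathcal S_a)\big).\tag{13}$$

Both $\mathcal S$ and $\mathcal S_a$ are initial segments, so their weights are conditional entropies. Fix one user from each group. Given all other sub-files, $X$ determines those sub-files in $\mathcal S$ that none of these $N$ users stores. Hence
$$\sum_{i=1}^Kw_i(\mathcal S)\ge H(X\mid\mathcal S^c)\ge N\Big(1-\Pr(|T|>\tau)-\frac{Nt}K\Big)=N-o(1).$$
Given $\mathcal S_a^c$, the messages from outside $G_a$ are known. So, for any $k\in G_a$,
$$\sum_{i\in G_a}w_i(\mathcal S_a)\ge H(X\mid\mathcal S_a^c)\ge\Pr(T\subseteq G_a\setminus\{k\})-o(1)\ge\mathbb E\,N^{-|T^*|}-o(1).$$
The last step replaces $T$ by $T^*$ using convexity, and then uses $|G_a|/K\to1/N$. Substituting both bounds into (13) proves the converse part of Theorem 2. ∎

## Appendix D: Proof of Proposition 1

Use the MAN placement, whose sub-files have length $1/10$. Let $P=\{1,2\}$ request $A$ and $Q=\{3,4,5\}$ request $B$.

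First, user 1 sends $B_{12}$, and each $j\in Q$ sends $A_{1j}\oplus A_{2j}$. Next, halve all other needed sub-files, marking each half by the user responsible for it.

- Each $i\in P$ sends $B^i_{i3}\oplus B^i_{i4}$ and $B^i_{i3}\oplus B^i_{i5}$.
- Each $j\in Q$, with $Q\setminus\{j\}=\{j',j''\}$, sends $B^j_{jj'}\oplus B^j_{jj''}$. It also sends three of the four sums $A^j_{jm}\oplus B^j_{ij}$ with $i\in P$ and $m\in\{j',j''\}$. The fourth sum is the XOR of these three.

Every needed sub-file or half is decoded from the cache and the message of the user responsible for it, so the scheme is one-shot. It sends 4 sub-files and 16 halves, for a load of $6/5$. For the same demand, (2) gives $5/4$.

This covers the 20 demands with group sizes 2 and 3. The one-shot scheme of [1] serves the 10 demands with group sizes 1 and 4 at load $23/20$, and the other two demands at load $3/4$. The stated values follow. ∎

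**Remark 2.** The converse in [1] sums one acyclic bound for each sender and each ordering of the other users. Its Lemma 3 claims that the resulting coefficient of a piece does not depend on the sender. In the example above, consider the part of $A_{13}$ decoded by user 2. If user 1 sends it, it is counted unless user 3 comes first, which leaves 18 of the 24 orderings. If user 3 sends it, it is counted only when user 2 precedes user 1, which gives 12 orderings. The condition for being counted that is used to prove that lemma is sufficient, but not necessary.
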